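\documentclass[preprint,11pt]{elsarticle}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assum}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\pa}{\partial}
\newcommand{\gm}{\gamma}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\al}{\alpha_{\rm l}}
\newcommand{\as}{\alpha_{\rm s}}
\newcommand{\sr}{s_{\rm r}}
\newcommand{\qc}{q_{\rm c}}
\newcommand{\Tm}{T_{\rm m}}
\newcommand{\ls}{\lambda_{\rm s}}
\newcommand{\lN}{\lambda_{\rm N}}
\newcommand{\LE}{\Lambda_{\rm E}}
\newcommand{\cS}{\mathcal S}
\allowdisplaybreaks

\begin{document}
\begin{frontmatter}

\title{\textbf{Optimal Setpoint Range and Decay Rate for Single-Boundary Control of the Two-Phase Stefan System}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines which interface positions of the two-phase Stefan problem can be stabilized from the liquid boundary, and how fast. For the energy-shaping law of Koga and Krstic we obtain the exact exponential decay rate, with a constant that is independent of the initial state. We then consider all inputs that keep the model valid, including those that extract heat. A setpoint is attainable if and only if it is at least a threshold $s_*$, the final interface position when the boundary is held at the melting temperature. For every attainable setpoint $\sr$, the optimal decay rate is $\min\{\pi^2\al/\sr^2,\ \pi^2\as/(4(L-\sr)^2)\}$, and it is achieved with a uniform constant. An explicit static feedback on the boundary temperature attains the whole range at the optimal rate, and a family of heat flux feedbacks approaches both.
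\end{abstract}

\end{frontmatter}

\section{Introduction}

The Stefan problem models melting and solidification by two heat equations coupled through a moving interface \cite{Gupta}. In casting, additive manufacturing and thermal storage, one wishes to bring the interface to a prescribed position by acting at one end of the material. The input is constrained by the model itself: the liquid must not fall below the melting temperature, and neither phase may disappear.

For the one-phase problem, enthalpy feedback was developed in \cite{Petrus}, and backstepping designs for flux and temperature actuation in \cite{KDK}. For two phases, Koga and Krstic \cite{KK} proposed an energy-shaping heat flux with gain $c>0$. Let $L$ be the length of the material, $\al,\as$ the diffusivities, $\sr$ the setpoint, and $s_\infty$ the final interface position under zero flux. Their main theorem states that, if $0<s_\infty<\sr<L$, the squared $L_2$ error $\Psi$ satisfies
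\begin{align}\label{old}
\Psi(t)\le M\Psi(0)e^{-dt},\qquad d=\frac12\min\Big\{\frac{\al}{2L^2},\frac{\as}{L^2},c\Big\}.
\end{align}
The constant $M$ given by their proof grows exponentially with the initial error.

Later work has treated sampled data and heat loss \cite{KKK}, actuator dynamics \cite{KKcbf}, event-triggering \cite{RD}, and higher-order interface dynamics \cite{KKhigh,KKtrack}. Local null controllability with a control in each phase was proven in \cite{AFLS}, where it is also shown to fail with one control if both phases persist. To our knowledge, neither the true decay rate nor the set of attainable setpoints has been identified for the two-phase system.

In this paper we settle both questions. First, Theorem \ref{thm1} replaces $d$ in \eqref{old} by
\begin{align*}
2\min\Big\{\frac{\pi^2\al}{4\sr^2},\ \frac{\pi^2\as}{4(L-\sr)^2},\ c\Big\}\ \ge\ 4d,
\end{align*}
with an extra factor $(1+t)^2$ in one resonant case. The constant is independent of the initial state, and a matching lower bound holds. Second, Theorem \ref{thm2} treats all inputs that keep the model valid. The attainable setpoints are exactly those with $\sr\ge s_*$, where $s_*<s_\infty$ whenever $s_\infty>0$ and the liquid is initially superheated. The optimal exponent is $2\min\{\pi^2\al/\sr^2,\pi^2\as/(4(L-\sr)^2)\}$, and it is achieved with a uniform constant. Third, Theorem \ref{thm3} attains this range and this exponent by an explicit static feedback.

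Our feedback combines the modified interface variable of \cite{KK} with the weight $x$ used in the one-phase temperature design of \cite{KDK}. The proofs do not use backstepping. They adapt two known tools: comparison of integrated densities, as for the porous medium equation \cite{Vazquez}, and monotonicity of a Rayleigh quotient, as for linear equations \cite{BT} and homogeneous gradient flows \cite{BB}.

Section \ref{sec:problem} presents the model and its basic properties, and Section \ref{sec:control} the control design. The energy-shaping law is analyzed in Section \ref{sec:stability}, and the optimality results are proven in Section \ref{sec:optimal}. Section \ref{sec:num} gives a numerical example, and Section \ref{sec:concl} concludes.

\section{Problem Statement}\label{sec:problem}

\subsection{Two-phase Stefan problem}

The liquid occupies $(0,s(t))$ and the solid $(s(t),L)$. With melting temperature $\Tm$, conductivities $k_{\rm l},k_{\rm s}$, latent heat per unit volume $\gm$, and boundary heat flux $\qc$, the plant is
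\begin{align}
&\pa_tT_{\rm l}=\al\pa_x^2T_{\rm l}\quad(0<x<s),\qquad \pa_tT_{\rm s}=\as\pa_x^2T_{\rm s}\quad(s<x<L),\label{sys1}\\
&-k_{\rm l}\pa_xT_{\rm l}(0,t)=\qc(t),\qquad \pa_xT_{\rm s}(L,t)=0,\qquad T_{\rm l}(s,t)=T_{\rm s}(s,t)=\Tm,\\
&\gm\dot s=-k_{\rm l}\pa_xT_{\rm l}(s,t)+k_{\rm s}\pa_xT_{\rm s}(s,t).\label{sys3}
\end{align}
The model is valid as long as
\begin{align}\label{valid}
T_{\rm l}\ge\Tm,\qquad T_{\rm s}\le\Tm,\qquad 0<s(t)<L.
\end{align}
We fix a setpoint $\sr\in(0,L)$ and measure the error, as in \cite{KK}, by
\begin{align}
\Psi(t)=\int_0^{s}(T_{\rm l}-\Tm)^2\dd x+\int_{s}^L(T_{\rm s}-\Tm)^2\dd x+(s-\sr)^2 .
\end{align}
We write $\psi_0=\sqrt{\Psi(0)}$ and $f^\pm=\max\{\pm f,0\}$. The norm of $L_p(0,L)$ is $\|\cdot\|_p$, and $\|\cdot\|=\|\cdot\|_2$. Constants $C$ and $M$ depend only on the physical parameters, $\sr$, and the controller parameters, and \emph{never on the initial state}.

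\subsection{Enthalpy formulation}

In the liquid let $\theta=k_{\rm l}(T_{\rm l}-\Tm)$ and $h=\gm+\theta/\al$. In the solid let $\theta=k_{\rm s}(T_{\rm s}-\Tm)$ and $h=\theta/\as$. Then \eqref{sys1}--\eqref{sys3} becomes
\begin{align}\label{enth}
h_t=\theta_{xx},\qquad \theta=B(h):=\al(h-\gm)^+-\as h^-,\qquad \theta_x(L,t)=0,
\end{align}
with $\qc=-\theta_x(0,t)$. Let $\cS$ be the set of $h\in L_\infty(0,L)$ such that $h\ge\gm$ on $(0,s)$ and $h\le0$ on $(s,L)$ for some $s\in[0,L]$. Two elements of $\cS$ satisfy $\gm|s^1-s^2|\le\|h^1-h^2\|_1$. The target is $h_{\rm r}=\gm\mathbf 1_{(0,\sr)}$, and $\|h-h_{\rm r}\|_1\le C\sqrt\Psi$. We put
\begin{align*}
E=\int_0^Lh\dd x,\qquad E_{\rm r}=\gm\sr,\qquad s_\infty=E(0)/\gm .
\end{align*}

\begin{assum}\label{ass}
The initial state $h_0$ belongs to $\cS$, and $0<s_0<L$.
\end{assum}

We let $\kappa\ge0$ be any number with $\theta_0(x)\ge-\kappa x$, for instance $\|\theta_0^-\|_\infty/s_0$. The actuation is written as
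\begin{align}\label{bc}
\eta\,\theta(0,t)+b\,\qc(t)=g(t)\ge0,\qquad w(x):=\eta x+b,
\end{align}
where $g$ is measurable and locally bounded. Either $(\eta,b)=(0,1)$, which prescribes the flux, or $\eta=1$ and $b\ge0$. The pair $(1,0)$ prescribes the temperature.

A \emph{solution} is a locally bounded $h\in C([0,\infty);L_1)$ such that
\begin{align}\label{weak}
\frac{\rm d}{{\rm d}t}\int_0^L\zeta h\dd x=\int_0^L\zeta''\theta\dd x+\hat\zeta\, g(t)
\end{align}
for all $\zeta\in C^2[0,L]$ with $\zeta'(L)=0$ and $(\zeta(0),\zeta'(0))=\hat\zeta\,(b,\eta)$. This is the usual weak formulation. The classical solutions of \cite{CP} used in \cite{KK} are solutions in this sense.

The decay rates will be the first eigenvalues
\begin{align}
\ls(s)=\frac{\pi^2\as}{4(L-s)^2},\qquad \lN(s)=\frac{\pi^2\al}{4s^2},\qquad \lambda_b(s)=\al\omega^2,
\end{align}
where $\omega>0$ solves $\omega s+\arctan(b\omega)=\pi$. Thus $\lambda_b(s)$ corresponds to the conditions $\theta(0)=b\theta'(0)$ and $\theta(s)=0$. It decreases in $s$ and in $b$, and $\lambda_0(s)=\pi^2\al/s^2$. When the argument is omitted, it is $\sr$.

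\begin{lemma}\label{lem:wp}
For every $h_0\in\cS$ and every $g$ there is a unique solution. With $\bar g=\sup_{[t_0,t]}g$, it has the following properties.
\begin{enumerate}
\item[(i)] It is nondecreasing in $(h_0,g)$. Two solutions with the same initial state satisfy
$\int_0^Lw|h^1-h^2|(x,t)\dd x\le\int_0^t|g^1-g^2|\dd\tau$.
\item[(ii)] $h(t)\in\cS$ for all $t$, $s$ is continuous, and $(\theta^+)_{xx}-\pa_t(h-\gm)^+\ge0$ in distributions.
\item[(iii)] $\|\theta(t)\|\le C(\|\theta(t_0)\|+\bar g)$ if $t-t_0\le2$, and $\|\theta(t)\|_\infty\le C(\|\theta(t_0)\|_1+\bar g)$ if $t-t_0=1$.
\item[(iv)] If $\eta=1$ and $0<s<L$ on $[t_0,t]$, then
\begin{align}
\|\theta^-(t)\|&\le e^{-\int_{t_0}^t\ls(s(\tau))\dd\tau}\|\theta^-(t_0)\|,\label{solid}\\
\|\theta^+(t)\|&\le e^{-\int_{t_0}^t\lambda_b(s(\tau))\dd\tau}\|\theta^+(t_0)\|+\sqrt L\,\bar g.\label{liquid}
\end{align}
\end{enumerate}
\end{lemma}

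\begin{proof}
We use the following standard facts. For constant $g$ and bounded $f$, the implicit Euler step
\begin{align}\label{euler}
h-\tau\theta''=f,\qquad\theta=B(h),\qquad \eta\theta(0)-b\theta'(0)=g,\qquad\theta'(L)=0
\end{align}
has a unique solution, with $\theta\in W^{2,\infty}$. It is nondecreasing in $(f,g)$, and $f\mapsto h$ is an $L_1$ contraction \cite{BS}. By the Crandall--Liggett theorem \cite{CL}, the scheme converges in $L_1$, locally uniformly in time, and its limit satisfies \eqref{weak}. Solutions of \eqref{weak} are unique, by the monotonicity of $B$ in the $H^{-1}$ inner product \cite{Br71}. Concatenation covers step functions $g$.

Multiplying \eqref{euler} by $w$ gives $\int w(h-f)\dd x=\tau(g-\eta\theta(L))$. This proves (i) for ordered inputs. Comparison with $\max\{g^1,g^2\}$ and $\min\{g^1,g^2\}$ removes the ordering. Next, $h$ lies below the solution with data $(\max\{h(t_0),\gm\},g)$ and above the one with data $(\min\{h(t_0),0\},0)$. These two solve linear heat equations, which gives local boundedness and (iii). Together with (i), this lets us reach a general $g$ by approximation with step functions.

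For (ii), let $f\in\cS$ have interface $\xi$. On $(\xi,L)$ we have $\theta''>0$ wherever $\theta>0$. Since $\theta'(L)=0$, if $\theta(x_0)\le0$ at some $x_0\ge\xi$, then $\theta\le0$ on $[x_0,L]$. On $(0,\xi)$ we have $\theta''<0$ wherever $\theta<0$. Since $g\ge0$, if $\theta(x_0)\ge0$ at some $x_0\le\xi$, then $\theta\ge0$ on $[0,x_0]$. If $\theta(\xi)\ge0$, let $s$ be the first zero of $\theta$ in $[\xi,L]$, or $L$ if there is none. If $\theta(\xi)<0$, let $s$ be the last zero in $[0,\xi]$, or $0$ if there is none. Then $\theta\ge0$ on $(0,s)$, $\theta\le0$ on $(s,L)$, and $\theta\ne0$ strictly between $s$ and $\xi$. Almost everywhere on $\{\theta=0\}$ we have $\theta''=0$, so $h=f$ there. Hence $h\in\cS$. Moreover,
\begin{align*}
(h-\gm)^+-(f-\gm)^+\le\mathbf 1_{\{\theta>0\}}(h-f)=\tau\mathbf 1_{\{\theta>0\}}\theta''\le\tau(\theta^+)''.
\end{align*}
Both properties pass to the limit, and the discrete interfaces converge locally uniformly.

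For (iv), let $z=(\theta-\bar g)^+$ and $z_f=(B(f)-\bar g)^+$. On $\{z>0\}$ we have $\al(h-f)\ge z-z_f$. Multiplying \eqref{euler} by $z$ yields
\begin{align*}
\int_0^L z(z-z_f)\dd x+\tau\al\big(\|z'\|^2+b^{-1}z(0)^2\big)\le0 .
\end{align*}
For $b=0$ we have $z(0)=0$, and the last term is absent. As $z=0$ on $[s,L]$, we get $(1+\tau\lambda_b(s))\|z\|\le\|z_f\|$. Iterating and letting $\tau\to0$ proves \eqref{liquid}. The multiplier $-\theta^-$, which vanishes on $[0,s]$, gives \eqref{solid} in the same way.
\end{proof}

By (ii), $\theta$ solves a linear heat equation in each open phase. It is therefore smooth there, up to $x=L$ in the solid, and test functions may have corners away from the interface. While $s>0$, it has a locally bounded trace $\theta(0,t)\ge0$, and $h$ is also the solution for $(\eta,b)=(1,0)$ with this trace as input.

\subsection{Conditions for model validity}

We call a solution \emph{admissible} if $0<s(t)<L$ for all $t$. It then satisfies \eqref{valid}. Conversely, every bounded classical solution of \eqref{sys1}--\eqref{valid} is admissible, with $(\eta,b)=(1,0)$ and $g=\theta(0,\cdot)$, \emph{whatever the sign of $\qc$}.

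By comparison with the constant solutions $\gm$ and $0$, once $s=L$ it stays there, and once $s=0$ it stays there as long as $g=0$. The next lemma prevents the loss of the liquid.

\begin{lemma}\label{lem:safe}
Under Assumption \ref{ass}, if $t_1$ is the first time at which $s=0$, then $\liminf_{t\uparrow t_1}g(t)\le b\kappa$.
\end{lemma}

\begin{proof}
Before $t_1$ we have $\theta(0,t)\ge0$. Thus $h$ lies above the solution with zero boundary temperature and initial state $-\kappa x/\as$. That solution obeys a linear heat equation, and the maximum principle gives $\theta\ge-\kappa x$ on $[0,t_1]$.

Suppose that $g\ge g_0>b\kappa$ just before $t_1$. Fix $A>1$ with $b\kappa A/(A-1)<g_0$. For small $\delta>0$, let $t_0$ be the last time before $t_1$ with $s=\delta$, so that $t_0\to t_1$ as $\delta\to0$. Let $\zeta$ equal $w$ on $[0,\delta]$, decrease linearly to $0$ on $[\delta,A\delta]$, and vanish afterwards. Put $m=w(\delta)/((A-1)\delta)$. On $(t_0,t_1)$ both corners lie in the solid, so for small $\delta$,
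\begin{align*}
\frac{\rm d}{{\rm d}t}\int_0^L\zeta h\dd x=g-(\eta+m)\theta(\delta,t)+m\theta(A\delta,t)\ge g_0-\frac{\kappa A\,w(\delta)}{A-1}>0 .
\end{align*}
At $t_0$ the integral is at least $\frac12\delta w(\delta)(\gm-\kappa A^2\delta/\as)>0$. At $t_1$ it is nonpositive, a contradiction.
\end{proof}

\section{State Feedback Control}\label{sec:control}

\subsection{Moment-shaping design}

Let $Q=\int_0^L h^-\dd x$ be the heat needed to bring the solid to $\Tm$. Define
\begin{align}
a&=\frac1\gm\int_0^L\min\{h,\gm\}\dd x=s-\frac Q\gm,\qquad F(a)=\gm\Big(\frac\eta2(a^+)^2+ba\Big),\\
\Phi&=\int_0^Lw\,(h-\gm)^+\dd x+F(a),\qquad N=F(\sr)-\Phi .
\end{align}
The quantity $a-\sr$ is the variable $X$ of \cite{KK}. Our control law is
\begin{align}\label{law}
g(t)=cN(t)^+ .
\end{align}
For $(\eta,b)=(0,1)$ we have $\Phi=E$. If $s_\infty\le\sr$, then \eqref{law} is the energy-shaping law of \cite{KK},
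\begin{align}\label{energylaw}
\qc=c(E_{\rm r}-E).
\end{align}
For $\eta=1$ it reads
\begin{align}\label{momentlaw}
k_{\rm l}(T_{\rm l}(0,t)-\Tm)+b\,\qc=c\bigg[\frac\gm2\big(\sr^2-(a^+)^2\big)-\frac{k_{\rm l}}{\al}\int_0^{s}x(T_{\rm l}-\Tm)\dd x+b(E_{\rm r}-E)\bigg]^+ .
\end{align}
This is a temperature feedback for $b=0$, and a heat flux feedback for $b>0$.

\begin{lemma}\label{lem:bal}
(i) The closed loop with \eqref{law} has a unique global solution, and $g$ is continuous.

(ii) For any input, while $0<s<L$ the function $a$ is continuous and nondecreasing, and
\begin{align}\label{balance}
{\rm d}N=-g\dd t+{\rm d}R,\qquad {\rm d}R:=\eta\gm(s-a^+)\dd a\ge0 .
\end{align}

(iii) If $\eta=1$ and $a\le\sr$, then
\begin{align}\label{iface}
|s-\sr|+(\sr-a)\le C(\|\theta\|+N^+).
\end{align}
\end{lemma}

\begin{proof}
(i) For $h\in\cS$, the function $y\mapsto\int_0^L\min\{x,y\}\min\{h,\gm\}\dd x$ has derivative $\gm(a-y)$ on $(0,s)$ and is nonincreasing on $(s,L)$. Its maximum on $[0,L]$ is therefore $\gm(a^+)^2/2$. The functions $(h-\gm)^+$ and $\min\{h,\gm\}$ are nondecreasing in $h$ and sum to $h$. It follows that $|\Phi(h^1)-\Phi(h^2)|\le\int w|h^1-h^2|\dd x$. By Lemma \ref{lem:wp}(i), the map $g\mapsto cN^+$ on nonnegative continuous functions satisfies a Volterra-type Lipschitz bound. Picard iteration gives a unique fixed point on every bounded interval.

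(ii) By Lemma \ref{lem:wp}(ii), $(\theta^+)_{xx}-\pa_t(h-\gm)^+$ is a nonnegative measure. It vanishes inside both phases, so it is carried by the curve $x=s(t)$. Let ${\rm d}m$ be its marginal in time. Testing with $w$, cut off inside the solid, gives
\begin{align*}
{\rm d}\int_0^Lw(h-\gm)^+\dd x=g\dd t-w(s)\dd m .
\end{align*}
By \eqref{enth}, the same measure equals $\pa_t\min\{h,\gm\}+(\theta^-)_{xx}$. Testing with $1$, cut off inside the liquid, gives $\gm\dd a={\rm d}m$. (Classically, ${\rm d}m=-\theta_x(s^-,t)\dd t$.) Since $F'(a)=\gm w(a^+)$ and $s\ge a^+$, \eqref{balance} follows.

(iii) We have
\begin{align*}
\tfrac12\gm\sr(\sr-a^+)\le F(\sr)-F(a)=N+\int_0^L w(h-\gm)^+\dd x .
\end{align*}
Moreover, $a^-\le Q/\gm=s-a$ and $Q\le C\|\theta\|$.
\end{proof}

\subsection{The setpoint threshold}

The solution with $\eta=1$ and $g\equiv0$ is called \emph{passive}. For $b=0$ its boundary is held at $\Tm$, which is the strongest cooling that \eqref{valid} allows.

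\begin{lemma}\label{lem:passive}
For every $h_0\in\cS$, the passive solution converges in $L_1$ to $\gm\mathbf 1_{(0,\sigma_b)}$ for some $\sigma_b\in[0,L]$, and $a(t)\le\sigma_b$ for all $t$. Put $s_*:=\sigma_0$. Under Assumption \ref{ass},
\begin{align}
&s_*\le\sigma_b\le s_\infty^+,\qquad \sigma_b^2\le s_*^2+2b\,s_\infty^+,\label{sig}\\
&s_*^2\le(a(0)^+)^2+\frac2\gm\int_0^{s_0}x\,(h_0-\gm)\dd x .\label{sigexp}
\end{align}
If $s_\infty>0$ and $\theta_0^+\not\equiv0$, then $\sigma_b<s_\infty$.
\end{lemma}

\begin{proof}
If $s$ reaches $0$ or $L$, it stays there, and $\theta$ decays by the linear theory. Otherwise $\|\theta\|\to0$ by Lemma \ref{lem:wp}(iv), and $a$ converges monotonically. In each case the first statement follows from the monotonicity of $a$. For $b=0$, $\Phi$ is nonincreasing until $s$ reaches $0$ or $L$, which gives \eqref{sigexp}.

Let $b>0$. While its liquid persists, the passive solution lies above the one for $b=0$. Hence $s_*\le\sigma_b$. If $\sigma_b=0$, nothing more is needed. Otherwise the liquid persists forever, and $\dot E=\qc=-\theta(0,t)/b$ gives
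\begin{align*}
0\le\int_0^\infty\theta(0,t)\dd t=b\gm(s_\infty-\sigma_b).
\end{align*}
Lemma \ref{lem:wp}(i) with $w=x$ bounds $\gm(\sigma_b^2-s_*^2)/2$ by this integral, proving \eqref{sig}. If $\theta_0^+\not\equiv0$, the integral is positive by the strong maximum principle and Hopf's lemma.
\end{proof}

\section{Stability Analysis of the Energy-Shaping Law}\label{sec:stability}

\begin{theorem}\label{thm1}
Let Assumption \ref{ass} hold, and let $s_\infty\le\sr$ and $c>0$. Put $\LE=\min\{c,\lN,\ls\}$. Let $j=1$ if $c=\lN\le\ls$, and $j=0$ otherwise. Then the closed loop with \eqref{energylaw} satisfies
\begin{align}\label{est1}
\Psi(t)\le M\,\Psi(0)\,(1+t)^{2j}e^{-2\LE t},\qquad t\ge0,
\end{align}
with $M$ independent of the initial state. The solution is admissible if $s_\infty>0$ or $c\gm\sr>\kappa$. If it is admissible, $s_\infty<\sr$ and $\theta_0^-\not\equiv0$, then
\begin{align}\label{low1}
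\liminf_{t\to\infty}\ \Psi(t)\,(1+t)^{-2j}e^{2\LE t}>0 .
\end{align}
\end{theorem}

In particular, the hypothesis $s_\infty>0$ of \cite{KK} can be replaced by a large enough gain. The proof occupies the rest of this section.

\subsection{Model validity and change of variable}

Since $\dot E=\qc$, the deficit $D=E_{\rm r}-E$ equals $D(0)e^{-ct}$, with $0\le D(0)\le C\psi_0$. Thus $\gm s_\infty\le E\le\gm\sr$. This excludes $s=L$, and it excludes $s=0$ if $s_\infty>0$. In general, at a time when $s=0$ we have $E\le0$ and hence $\qc\ge c\gm\sr$. Lemma \ref{lem:safe} rules this out if $c\gm\sr>\kappa$.

Introduce the integrated error
\begin{align}\label{Hdef}
H(x,t)=\int_x^L(h_{\rm r}-h)\dd y .
\end{align}
By \eqref{weak}, it satisfies
\begin{align}\label{Heq}
H_t=\theta_x=B(h_{\rm r}+H_x)_x,\qquad H(0,t)=D(t),\qquad H(L,t)=0 .
\end{align}
The derivative $H_x=h-h_{\rm r}$ is nonnegative on $(0,s)$ and nonpositive on $(s,L)$. Therefore
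\begin{align}\label{L1}
\|h-h_{\rm r}\|_1=2H(s,t)-D(t)\le2\max_xH(x,t).
\end{align}
An upper bound on $H$ thus controls both phases and the interface.

\subsection{A barrier with a fixed interface}

Define
\begin{align*}
\phi(x)=\begin{cases}\cos\big(\sqrt{\LE/\al}\,(\sr-x)\big),&0\le x\le\sr,\\ \cos\big(\sqrt{\LE/\as}\,(x-\sr)\big),&\sr\le x\le L.\end{cases}
\end{align*}
Since $\LE\le\min\{\lN,\ls\}$, this $C^1$ function is nonnegative and concave, with maximum $1$ at $\sr$. In particular, $\phi\ge\min\{x/\sr,(L-x)/(L-\sr)\}$.

If $\LE<\lN$, then $\phi(0)>0$, and we set $\chi=0$ and $C_1=0$. If $\LE=\lN$, we choose $\chi\in C^2[0,L]$ that equals $\cos(\sqrt{c/\al}\,x)$ near $0$ and vanishes on $[\sr/2,L]$. In both cases there is $C_1$ with
\begin{align*}
|c\chi+\al\chi''|\le C_1\phi,\qquad|\chi'|\le C_1\phi'\qquad\text{on }[0,\sr].
\end{align*}
For $t\ge1$ let
\begin{align*}
\bar H=A(t)\phi(x)+D(t)\chi(x),\qquad \dot A+\LE A=C_1D,\qquad A(1)=C_2\psi_0,
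\end{align*}
with $C_2$ large. Since $\LE\le c$, the ratio $A/D$ does not decrease when $D\not\equiv0$. So for large $C_2$ we have $A\ge C_1D$ and $\bar H(0,t)\ge D(t)$ for all $t\ge1$. Also $\bar H(L,t)\ge0$.

It follows that $\bar H_x\ge0$ on $(0,\sr)$ and $\bar H_x\le0$ on $(\sr,L)$. Hence $\bar\theta:=B(h_{\rm r}+\bar H_x)$ equals $\al\bar H_x$ and $\as\bar H_x$ on these intervals, and it is continuous at $\sr$. Consequently,
\begin{align*}
\bar H_t-\bar\theta_x=(\dot A+\LE A)\phi-D(c\chi+\al\chi'')\ge0 .
\end{align*}

By Lemma \ref{lem:wp}(iii), $\|\theta(1)\|_\infty\le C\psi_0$. Therefore $H(x,1)\le D(1)+C\psi_0x$ on $[0,\sr]$, and $H(x,1)\le C\psi_0(L-x)$ on $[\sr,L]$. For large $C_2$ this gives $H\le\bar H$ at $t=1$. Test the inequality for $H-\bar H$ with $(H-\bar H)^+$, which vanishes at both ends. Since $B$ is nondecreasing,
\begin{align*}
\frac12\frac{\rm d}{{\rm d}t}\|(H-\bar H)^+\|^2\le-\int_{\{H>\bar H\}}(\theta-\bar\theta)(H_x-\bar H_x)\dd x\le0 .
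\end{align*}
Thus $H\le\bar H$ for all $t\ge1$.

\subsection{Stability of the overall system}

Solving the equation for $A$ and using \eqref{L1}, we obtain
\begin{align*}
\|h(t)-h_{\rm r}\|_1\le C\psi_0(1+t)^je^{-\LE t},\qquad t\ge1 .
\end{align*}
The left side controls $|s-\sr|$ and $\|\theta\|_1$. The second estimate of Lemma \ref{lem:wp}(iii) now gives \eqref{est1} for $t\ge2$. For $t\le2$, use the first estimate together with $\gm|s-\sr|\le D+C\|\theta\|_1$.

\subsection{Lower bounds}

\begin{lemma}\label{lem:low}
Let an admissible solution satisfy $|s(t)-\sr|\le Ke^{-\mu t}$ for some $K,\mu>0$. Then there are $\varepsilon,t_0>0$, depending on the solution, such that for $t\ge t_0$:
\begin{enumerate}
\item[(i)] $\|\theta^+(t)\|\ge\varepsilon e^{-\lambda_0t}$ if $\theta_0^+\not\equiv0$;
\item[(ii)] $\|\theta^+(t)\|\ge\varepsilon\int_{t_0}^te^{-\lN(t-\tau)}\qc(\tau)\dd\tau$ if the input is a flux $\qc\ge0$;
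\item[(iii)] $\|\theta^-(t)\|\ge\varepsilon e^{-\ls t}$ if $\theta_0^-\not\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell(t)=\sr-2Ke^{-\mu t}$, and choose $t_0$ with $\ell(t_0)>0$. Then $0<\ell<s$ for $t\ge t_0$. Put $y=\int_0^\ell\theta\zeta\dd x$.

For (i), take $\zeta=\sin(\pi x/\ell)$. Since $r\cos r\le\sin r$ on $[0,\pi]$, we have $\zeta_t\ge-(\dot\ell/\ell)\zeta$. The boundary terms from integration by parts are $\al\pi(\theta(0,t)+\theta(\ell,t))/\ell\ge0$. Hence
\begin{align*}
\dot y\ge-\big(\lambda_0(\ell)+\dot\ell/\ell\big)y .
\end{align*}
The functions $\lambda_0(\ell)-\lambda_0$ and $\dot\ell/\ell$ are integrable on $(t_0,\infty)$. Also $y(t_0)>0$, by the strong maximum principle in the liquid. This proves (i).

For (ii), take $\zeta=\cos(\pi x/(2\ell))$. Then $\zeta_t\ge0$, so $\dot y\ge\al\qc-\lN(\ell)y$, and we conclude in the same way. For (iii), apply the latter computation to $-\theta(L-x,t)$, with zero flux and $\ell=L-\sr-2Ke^{-\mu t}$. Again $y(t_0)>0$ by the strong maximum principle.
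\end{proof}

By \eqref{est1}, the lemma applies to the closed loop. We get \eqref{low1} from (ii) if $\LE=\lN$, from (iii) if $\LE=\ls<\lN$, and from $D\le C\sqrt\Psi$ if $\LE=c<\lN$. This completes the proof of Theorem \ref{thm1}.

\section{Optimal Setpoint Range and Decay Rate}\label{sec:optimal}

We now allow all admissible solutions. Let
\begin{align}
\Lambda_b=\min\{\lambda_b,\ls\},\qquad\text{so that}\qquad\Lambda_0=\min\Big\{\frac{\pi^2\al}{\sr^2},\frac{\pi^2\as}{4(L-\sr)^2}\Big\}.
\end{align}

\begin{theorem}\label{thm2}
Let Assumption \ref{ass} hold.
\begin{enumerate}
\item[(i)] If $\sr<s_*$, no admissible solution has $s(t)\to\sr$.
\item[(ii)] If $\sr\ge s_*$, there is $G\in[0,M\psi_0]$ such that the boundary temperature $\theta(0,t)=G\,\mathbf 1_{[0,1]}(t)$ produces an admissible solution with
\begin{align}\label{est2}
\Psi(t)\le M\,\Psi(0)\,e^{-2\Lambda_0t},\qquad t\ge0,
\end{align}
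where $M$ is independent of the initial state.
\item[(iii)] If $\theta_0^+\not\equiv0$ and $\theta_0^-\not\equiv0$, no admissible solution has $\Psi(t)=o(e^{-2\Lambda_0t})$.
\end{enumerate}
\end{theorem}

A rectangular flux pulse was considered for one phase in \cite{KDK}. The height $G$ above is determined implicitly by the initial state. The next theorem reaches the same range and rate with the explicit law \eqref{momentlaw}, which needs no knowledge of $s_*$.

\begin{theorem}\label{thm3}
Let Assumption \ref{ass} hold, and let $\eta=1$, $b\ge0$ and $c>\Lambda_b$. Suppose that
\begin{align}\label{hyp3}
\sr\ge\sigma_b\qquad\text{and}\qquad b\kappa<cF(\sr).
\end{align}
Then the solution of the closed loop with \eqref{momentlaw} is admissible, and
\begin{align}\label{est3}
\Psi(t)\le M\,(1+\Psi(0))^M\,\Psi(0)\,e^{-2\Lambda_bt},\qquad t\ge0 .
\end{align}
\end{theorem}

For $b=0$, \eqref{hyp3} is exactly the necessary condition $\sr\ge s_*$, and the rate is optimal. If $\sr>s_*$, then by \eqref{sig} the heat flux feedback satisfies \eqref{hyp3} for all small $b>0$. Its rate $\Lambda_b$ tends to $\Lambda_0$ as $b\to0$, and equals $\Lambda_0$ for small $b$ if $\ls<\lambda_0$.

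\subsection{Limits on every admissible input}

An admissible solution has $\theta(0,t)\ge0$, so it lies above the passive solution with $b=0$. Hence $\liminf_{t\to\infty}s(t)\ge s_*$, which proves Theorem \ref{thm2}(i). If $\Psi=o(e^{-2\Lambda_0t})$, then $s$ converges exponentially, and Lemma \ref{lem:low}(i) or (iii) gives a contradiction. This proves Theorem \ref{thm2}(iii).

\subsection{Choice of the pulse}

Take $(\eta,b)=(1,0)$ and $g=G\,\mathbf 1_{[0,1]}$. By Lemma \ref{lem:passive}, applied from $t=1$, the solution converges to $\gm\mathbf 1_{(0,S(G))}$ for some $S(G)\in[0,L]$. Lemma \ref{lem:wp}(i) gives $\frac\gm2|S(G)^2-S(G')^2|\le|G-G'|$. So $S$ is continuous, and $S(0)=s_*\le\sr$.

If $S(G)<L$, the solid never disappears, and $\frac{\rm d}{{\rm d}t}\int xh\dd x=g-\theta(L,t)\ge g$. Then
\begin{align*}
\tfrac\gm2S(G)^2\ge\int_0^Lxh_0\dd x+G\ge\tfrac\gm2\sr^2-C\psi_0+G .
\end{align*}
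Hence $S(C\psi_0)\ge\sr$, and there is $G\in[0,C\psi_0]$ with $S(G)=\sr$. We fix this $G$.

Since the limit $\sr$ is interior, $s$ cannot reach $L$, and it cannot reach $0$ at a time after which $g$ vanishes. Lemma \ref{lem:safe} excludes $s=0$ during a pulse with $G>0$. Thus the solution is admissible.

By Lemma \ref{lem:bal}(ii), $a(0)\le a\le\sr$. With Lemma \ref{lem:wp}(iii) and $s=a+Q/\gm$, this gives $\Psi\le C\Psi(0)$ on $[0,2]$. For $t\ge1$, $N$ is nondecreasing and tends to $0$, so $N\le0$. Then \eqref{iface} gives
\begin{align}\label{sJ}
|s-\sr|\le C\sqrt J,\qquad\Psi\le CJ,\qquad\text{where } J:=\frac{\|\theta^+\|^2}{2\al}+\frac{\|\theta^-\|^2}{2\as}.
\end{align}

\subsection{Decay after the pulse}

For $t\ge1$, even reflection at $x=L$ turns \eqref{enth} into the homogeneous Dirichlet problem on $(0,2L)$. This problem is the $H^{-1}$ gradient flow of the convex functional $J$ \cite{Br71}. By the regularity theory for such flows \cite[Theorem 3.6]{Br73}, $\theta\in L_2(1,\infty;H^1)$ with $\theta(0,t)=0$, and $J$ is absolutely continuous with $\dot J=-\|\theta_x\|^2$.

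Let $n=\frac12\|H\|^2$, with $H$ as in \eqref{Hdef}. Since $H_t=\theta_x$,
\begin{align}\label{Idef}
-\dot n=I:=-\int_0^LH\theta_x\dd x=\int_0^L(h-h_{\rm r})\theta\dd x=2J+\gm\int_{\Delta}|\theta|\dd x,
\end{align}
where $\Delta$ is the interval between $s$ and $\sr$. Thus $I\ge2J$, and the Cauchy--Schwarz inequality gives $I^2\le2n\|\theta_x\|^2$.

Let $T\in[1,\infty]$ be the first time $t\ge1$ at which $J=0$, with $T=\infty$ if there is none. By \eqref{sJ}, $h=h_{\rm r}$ from $T$ on, so we may assume $T>1$. Both $J$ and $n$ tend to $0$ as $t\to T$. On $[1,T)$,
\begin{align}\label{rayleigh}
\frac{\rm d}{{\rm d}t}\,\frac Jn=\frac{JI-n\|\theta_x\|^2}{n^2}\le\frac{I\,(2J-I)}{2n^2}\le0 .
\end{align}
So the latent heat, although it destroys the homogeneity of $J$, has a favorable sign.

We next bound the limit of $J/n$. Since $\theta$ vanishes at $0$ and at $s$, Poincar\'e's inequality in each phase gives $\|\theta_x\|^2\ge2\min\{\lambda_0(s),\ls(s)\}J$. Together with \eqref{sJ}, this yields
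\begin{align*}
\int_\Delta|\theta|\dd x\le|s-\sr|^{3/2}\|\theta_x\|\le CJ^{3/4}\|\theta_x\|\le CJ^{1/4}\|\theta_x\|^2 .
\end{align*}
Hence $I\le(\Lambda_0^{-1}+o(1))(-\dot J)$ as $t\to T$. Integrating from $t$ to $T$ gives $n\le(\Lambda_0^{-1}+o(1))J$. By \eqref{rayleigh}, it follows that $J\ge\Lambda_0n$ \emph{on the whole interval} $[1,T)$.

Now \eqref{Idef} gives $\dot n\le-2\Lambda_0n$. Since $J$ is nonincreasing, for $t\ge1$,
\begin{align*}
2J(t+1)\le\int_t^{t+1}I\dd\tau\le n(t)\le n(1)e^{-2\Lambda_0(t-1)}\le C\Psi(0)e^{-2\Lambda_0t}.
\end{align*}
With \eqref{sJ}, this proves \eqref{est2} and completes the proof of Theorem \ref{thm2}.

\subsection{Model validity under the moment-shaping law}

We turn to Theorem \ref{thm3}. Let $[0,t_1)$ be the maximal interval on which $0<s<L$. There ${\rm d}N=-cN^+\dd t+{\rm d}R$, so $N$ is nondecreasing wherever it is negative.

We claim that $a\le\sr$ on $[0,t_1)$. If $N(t)\ge0$, then $F(a)\le F(\sr)$, and the claim holds at $t$. If $N(t)<0$, then $N<0$ on all of $[0,t]$. The solution is then passive up to $t$, and $a(t)\le\sigma_b\le\sr$ by Lemma \ref{lem:passive}.

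Suppose that $t_1<\infty$. If $s(t_1)=L$, then $a(t_1)=L$, contrary to the claim. If $s(t_1)=0$, then $\Phi(t_1)\le0$ and $g(t_1)\ge cF(\sr)>b\kappa$, contrary to Lemma \ref{lem:safe}. Hence the solution is admissible, and $a\le\sr$ for all time.

\subsection{Stability under the moment-shaping law}

Put $\bar Q(t)=\sup_{\tau\ge t}Q(\tau)$ and $\bar R(t)=\int_t^\infty{\rm d}R$. We claim that
\begin{align}\label{Rbar}
\bar R(t)\le\bar Q(t)\,(\sr-a(t)),\qquad\bar R(t)\le2L\bar Q(t).
\end{align}
The first bound follows from $\gm(s-a^+)\le Q$. For the second, split according to the sign of $a$. While $a<0$, the integrand is at most $\gm L$, and $a$ increases by at most $Q(t)/\gm$. While $a\ge0$, the integrand is at most $\bar Q(t)$, and $a$ increases by at most $L$.

From ${\rm d}N^+\le-cN^+\dd t+{\rm d}R$ and an integration by parts,
\begin{align}\label{Nest}
N^+(t)\le\big(N^+(0)+\bar R(0)\big)e^{-ct}+c\int_0^te^{-c(t-\tau)}\bar R(\tau)\dd\tau .
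\end{align}
Here $N^+(0)\le C\psi_0$, because $N\le F(\sr)-F(a)\le\gm w(\sr)(\sr-a)$. Let $U(t,t_0)$ denote the exponential factor in \eqref{liquid}, with $U(t,t_0)=1$ for $t_0\ge t$. Applying \eqref{liquid} on consecutive unit intervals gives
\begin{align}\label{iter}
\|\theta^+(t)\|\le U(t,0)\|\theta_0^+\|+c\sqrt L\sum_{0\le k\le t}U(t,k+1)\sup_{[k,k+1]}N^+ .
\end{align}

We first obtain a rough rate. Let $\mu=\frac12\min\{c,\lambda_b(L),\ls(0)\}$. By \eqref{solid}, $\|\theta^-\|$ and $\bar Q$ are at most $C\psi_0e^{-\mu t}$. By the second bound in \eqref{Rbar} and by \eqref{Nest}, so is $N^+$. By \eqref{iter}, so is $\|\theta^+\|$. Then \eqref{iface} yields
\begin{align}\label{rough}
|s-\sr|+(\sr-a)\le C\psi_0e^{-\mu t}.
\end{align}

We now improve the rate. Since also $|s-\sr|\le L$, \eqref{rough} gives
\begin{align*}
\int_0^\infty|s-\sr|\dd t\le C+C\log(1+\psi_0).
\end{align*}
For all $s\in(0,L)$ we have $\lambda_b(s)\ge\lambda_b-C|s-\sr|$ and $\ls(s)\ge\ls-C|s-\sr|$. Write $K$ for any quantity of the form $C(1+\psi_0)^C$. Then
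\begin{align*}
U(t,t_0)\le Ke^{-\lambda_b(t-t_0)}\quad(t_0\le t+1),\qquad\|\theta^-(t)\|\le K\psi_0e^{-\ls t}.
\end{align*}
The first bound in \eqref{Rbar} and \eqref{rough} give $\bar R\le K\psi_0e^{-(\ls+\mu)t}$. Choose $\nu$ with $\Lambda_b<\nu<\min\{c,\ls+\mu\}$. By \eqref{Nest}, $N^+\le K\psi_0e^{-\nu t}$. Since $\lambda_b\ge\Lambda_b$ and $\nu>\Lambda_b$, \eqref{iter} gives $\|\theta^+\|\le K\psi_0e^{-\Lambda_bt}$. Finally, \eqref{iface} gives the same bound for $|s-\sr|$. This proves Theorem \ref{thm3}.

\begin{remark}\emph{
By Lemma \ref{lem:wp}(iii), the upper bounds \eqref{est1}, \eqref{est2} and \eqref{est3} also hold for $\|\theta(t)\|_\infty^2$ when $t\ge1$.}
\end{remark}

\begin{remark}\emph{
If $b=0$ and $\sr<s_*<L$, then $\Phi\ge\gm s_*^2/2>F(\sr)$ along the passive solution, so this solution is the closed-loop one. Thus \eqref{momentlaw} drives the interface to $s_*$, the attainable position closest to $\sr$.}
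\end{remark}

\section{Numerical Example}\label{sec:num}

We evaluate the formulas for the zinc strip of \cite{KK}, with $L=1$~m, $s_0=0.4$~m, $c=10^{-2}$~s$^{-1}$, $\al\approx5.07\times10^{-5}$~m$^2$/s and $\as\approx3.72\times10^{-5}$~m$^2$/s.

For $\sr=0.5$~m, \eqref{old} gives $d\approx1.27\times10^{-5}$~s$^{-1}$. The exact exponent is $2\LE\approx7.35\times10^{-4}$~s$^{-1}$, about $58$ times larger. Here $\LE=\ls=\Lambda_0$, so no admissible input has a better rate than energy shaping. For $\sr=0.8$~m we have $\Lambda_0=4\LE$, so the law \eqref{momentlaw} with $b=0$ has four times the rate of energy shaping with any gain.

To illustrate the range, keep the linear initial profiles of \cite{KK}, with the far end of the solid $200$~K below $\Tm$, and raise the boundary superheat to $400$~K. Then $s_\infty\approx0.456$~m, while \eqref{sigexp} gives $s_*<0.33$~m. The setpoints between these values are attainable, although no nonnegative heat flux reaches them.

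\section{Conclusion and Future Work}\label{sec:concl}

We have found the exact decay rate of the energy-shaping law, the exact set of setpoints attainable from the liquid boundary, and the optimal decay rate over all inputs that keep the model valid. The optimal rate holds on the whole range with a constant independent of the initial state.

That uniform constant is obtained by a pulse whose height is defined implicitly. For the explicit feedback \eqref{momentlaw}, our constant grows polynomially with the initial error, and we do not know an explicit static feedback that removes this growth at the optimal rate. The robustness of \eqref{momentlaw} to parameter errors, and an output feedback version of it, are also left open.

\end{document}
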